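\documentclass[10pt]{amsart}

\title[Failure of purity for flat families of curves]{Failure of purity for flat families of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
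\newtheorem{que}[thm]{Question}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We show that the purity theorem for the singular fibers of a flat family of curves does not extend from regular bases to normal ones. In every genus $g\geq 2$ and every positive characteristic, we construct a flat projective morphism from a normal threefold to a normal surface which is smooth at all points but one. We also construct a family with a single singular fiber over a normal two-dimensional base of mixed characteristic. Over the complex numbers, we prove that the locus of smooth fibers over an affine base can have arbitrarily large cohomological dimension, so that no bounded number of equations defines the discriminant. In any characteristic, this locus is affine for all families of genus $g$ if and only if $g\leq 1$.
\end{abstract}

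\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}
Let $\pi\colon\cC\to S$ be a flat projective family of curves over an integral base, whose general fiber is smooth and connected. The base is the union of the open subset
$$S^\sm:=\left\lbrace s\in S ~|~ \cC_s \textrm{ is smooth}\right\rbrace$$
and of its complement, the discriminant locus. We say that \emph{purity} holds if every irreducible component of the discriminant locus has codimension one.

For finite flat morphisms, purity holds over every base, since the discriminant of the trace form is an equation. For the same kind of reason, it holds over every base for plane curves and for nodal curves \cite{DM}. For curves with arbitrary singularities, purity is the subject of classical theorems of Dolgachev \cite{Dol}, Simha \cite{Sim}, and Ramanujam \cite{Ram}. Their hypotheses differ, but they all work over a regular base. The statement is special to curves: the cone over the rational normal quartic has a deformation over a smooth threefold in which it is the only singular fiber \cite{Pin}.

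The natural parameter spaces of singular curves, such as Hilbert schemes and versal deformation spaces, are seldom regular. This leads to two questions which, to our knowledge, have remained open.
\begin{itemize}
\item Does purity hold for flat families of curves over a normal base?
\item Is there a discriminant for arbitrary curves, i.e.~is $S\setminus S^\sm$ locally the zero set of one function? Is the inclusion $S^\sm\to S$ at least an affine morphism?
\end{itemize}
The complement of an affine open immersion has pure codimension one, so a positive answer to the second question would give a positive answer to the first one.

These questions should not be confused with the extension theorems of Moret-Bailly \cite{MB} and de Jong--Oort \cite{dJO}, where a family given on an open subset of a regular scheme is extended to the whole scheme. Such extensions need not exist over a normal base, as one sees by pulling back a complete non-isotrivial family of smooth curves to a punctured cone. For the questions above, a flat extension is part of the data, and the difficulty is to produce one.

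In this paper, we answer both questions in the negative.

\begin{thm}[see Theorems \ref{equal} and \ref{mixed}]\label{A}
Let $g\geq2$ and let $p$ be a prime number.
\begin{enumerate}
\item Over any algebraically closed field of characteristic $p$, there is a flat projective morphism $\pi\colon\cC\to S$ from a normal threefold to a normal affine surface, whose fibers are irreducible curves of arithmetic genus $g$, and which fails to be smooth at exactly one point of $\cC$.
\item There is a normal complete local domain $R$ of dimension two and of mixed characteristic $(0,p)$, and a flat projective family of curves of genus $g$ over $\Spec R$, with normal total space and generically reduced fibers, whose only singular fiber is the closed one.
\end{enumerate}
\end{thm}

Over $\CC$, we do not obtain an isolated singular fiber, and we do not know whether one can occur. The second question, however, has a negative answer there as well, and the failure is unbounded. Denote by $c_g$ the largest dimension of a complete subvariety of the complex moduli space $M_g$. By iterating Kodaira's construction \cite{Kod}, one knows that the sequence $(c_g)$ is unbounded, see \cite[Chapter 2]{HM}.

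\begin{thm}[see Theorem \ref{complex} and Corollary \ref{hilb}]\label{B}
For every $g\geq2$, there is a flat projective family of irreducible and generically reduced curves of genus $g$ over a normal affine complex variety $S$, such that $S^\sm$ has coherent cohomological dimension at least $c_g+1$. In particular, the discriminant locus is not locally the zero set of $c_g+1$ functions. The latter statement also holds for the locus of singular curves in a suitable Hilbert scheme.
\end{thm}

The bound on the genus is sharp.

\begin{thm}[see Corollary \ref{sharp}]
Let $k$ be an algebraically closed field and $g\geq0$. The inclusion $S^\sm\to S$ is affine for all flat projective families of curves of genus $g$ over $k$-schemes of finite type if and only if $g\leq1$.
\end{thm}

All our families come from one construction. A smooth pointed curve $(Y,x)$ is recovered from the algebra of functions on $Y\setminus x$, filtered by the order of the pole. This point of view is that of Pinkham \cite{Pin} and of the Krichever map, see \cite{Mum,Pol}. There, one usually fixes the Weierstrass semigroup of the point. We let the semigroup vary, and we remember the filtration only above a large order $n$. Suppose that the part of order at most $n$ has a basis, and that the next $n+1$ steps of the filtration split. Then the structure constants of the algebra are regular functions on the base. Hence they extend across closed subsets of codimension two, and they define a flat family there.

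The splittings are the real constraint. Their existence is a semi-ampleness statement, of the kind which Keel \cite{Kee} showed to be true in characteristic $p$ and false in characteristic $0$. Over $\Fp$, we obtain both the basis and the splittings on a punctured cone, using theorems of Langer \cite{Lan} and Lange--Stuhler \cite{LS}. These theorems were combined in the same way by Brenner \cite{Bre} in his work on plus closure. Over $\CC$, we pass instead to the scheme of all splittings. It is a torsor under an ample vector bundle, and we show that such a torsor retains the top cohomology of its base.

\section{Framed families of pointed curves}
In this section, we define framings and we prove that every framed family is pulled back from a flat family over an affine scheme.

\subsubsection{Conventions}
All base schemes are noetherian. A \emph{family of curves} is a flat projective morphism $\pi\colon\cC\to S$ with one-dimensional fibers. It has genus $g$ if $\chi(\cO_{\cC_s})=1-g$ for all $s$. We denote by $S^\sm$ the open set of points whose fiber is smooth and geometrically connected. A \emph{smooth pointed family} over $T$ is a family $f\colon Y\to T$ with $T^\sm=T$, together with a section $x$, which we identify with its image. Such families form the smooth Deligne--Mumford stack $\cM_{g,1}$ over $\ZZ$, whose coarse space $M_{g,1}$ is separated. Except in Section \ref{low}, we assume $g\geq2$.

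\subsubsection{Notations}
For a smooth pointed family $(f\colon Y\to T,x)$, we set
$$\psi:=x^*\cO_Y(-x)\qquad\textrm{and}\qquad F_m:=f_*\cO_Y(mx).$$
For $m\geq2g-1$, the sheaf $F_m$ is locally free of rank $m+1-g$ and commutes with base change. We view its sections as functions on $Y\setminus x$. For $m\geq2g$, restriction to $x$ gives an exact sequence
\begin{equation}\label{symbol}
0\to F_{m-1}\to F_m\xrightarrow{\sigma_m}\psi^{-m}\to0,
\end{equation}
and we have $\sigma_{m+m'}(ab)=\sigma_m(a)\sigma_{m'}(b)$.

\subsection{The extension of a framed family}

\begin{dfn}
Let $n\geq2g$. An \emph{$n$-framing} of a smooth pointed family over $T$ consists of
\begin{itemize}
\item a nowhere vanishing section $\tau$ of $\psi^{-1}$,
\item a basis $v_1,\dotsc,v_r$ of $F_n$, where $r=n+1-g$,
\item sections $u_j\in\Gamma(T,F_j)$ with $\sigma_j(u_j)=\tau^j$, for $n+1\leq j\leq2n+1$.
\end{itemize}
\end{dfn}

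Thus, an $n$-framing exists if and only if the bundles $\psi$ and $F_n$ are trivial and the sequences \eqref{symbol} split for $n+1\leq m\leq2n+1$.

\begin{pro}\label{ext}
Let $(Y,x)$ be a smooth pointed family of genus $g$ with an $n$-framing, over an integral scheme $T$. There is a finitely generated subring $R_0\subset\Gamma(T,\cO_T)$ with the following property. For every noetherian ring $R$ with $R_0\subset R\subset\Gamma(T,\cO_T)$, there is a family of curves $\pi\colon\cC\to S=\Spec R$ of genus $g$, with a section $\infty$, such that
\begin{enumerate}
\item the pull-back of $(\cC,\infty)$ to $T$ is isomorphic to $(Y,x)$,
\item the scheme $\cC$ is integral, $\cC\setminus\infty$ is affine, and $\pi$ is smooth along $\infty$,
\item the geometric fibers of $\pi$ are irreducible and generically reduced.
\end{enumerate}
If $R=\Gamma(T,\cO_T)$, then $\cC\setminus\infty=\Spec\Gamma(Y\setminus x,\cO_Y)$.
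\end{pro}

\begin{proof}
\emph{The algebra.} Put $w:=u_{n+1}$, and define inductively $u_j:=w\,u_{j-n-1}$ for $j\geq2n+2$. Then $\sigma_j(u_j)=\tau^j$ for all $j>n$, so that
$$\cB_m:=\left\lbrace v_1,\dotsc,v_r,u_{n+1},\dotsc,u_m\right\rbrace$$
is a basis of $F_m$ for every $m\geq n$. Let $R_0$ be generated by the coordinates, in the basis $\cB_{4n+2}$, of the function $1$ and of all products of two elements of $\cB_{2n+1}$. For $m\geq n$, let $A_m$ be the $R$-span of $\cB_m$, and let $A$ be the union of the $A_m$. By uniqueness of coordinates, we have
$$A_m=A\cap\Gamma(T,F_m).$$
The module $A$ is stable under multiplication by $w$, because $wv_i\in A$ by the choice of $R_0$, and $wu_j=u_{j+n+1}$. Every basis element of $A$ is a power of $w$ times an element of $\cB_{2n+1}$, so the product of two basis elements lies in $A$. Therefore $A$ is an $R$-algebra, and $A_mA_{m'}\subset A_{m+m'}$.

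\emph{The family.} Consider the graded domain
$$\widetilde A:=R\oplus\bigoplus_{m\geq n}A_mz^m\subset A[z].$$
Let $m\geq3n+1$. For $b\in\cB_{2n+1}$, we have $bz^m=(bz^{m-n})\cdot z^n$, and for $2n+2\leq j\leq m$, we have $u_jz^m=(u_{j-n-1}z^{m-n-1})\cdot(wz^{n+1})$. Hence $\widetilde A$ is generated in degrees at most $3n$. Its graded pieces are free $R$-modules of finite rank, so that
$$\cC:=\Proj\widetilde A$$
is integral, flat and projective over $S$. The pull-back of $\widetilde A$ to $T$ is $\cO_T\oplus\bigoplus_{m\geq n}F_m$. Since $\cO_Y(x)$ is relatively ample, the pull-back of $\cC$ is $Y$. The morphism $T\to S$ is dominant, so the generic fiber of $\pi$ is a curve of genus $g$. As $\cC$ is integral and $\pi$ is flat, all the fibers have pure dimension one \cite[\S 14.2]{EGA} and genus $g$.

\emph{The section.} For $a\in A_m$, write $\sigma_m(a)=s_m(a)\tau^m$. If $m>n$, then $s_m(a)$ is the coordinate of $a$ on $u_m$. It lies in $R$, and it vanishes if and only if $a\in A_{m-1}$. We also have $s_n(a)=s_{2n+1}(aw)\in R$. The maps $s_m$ define a graded homomorphism $\widetilde A\to R[z]$ which is surjective in degrees greater than $n$, and thus a section $\infty$ of $\pi$. It pulls back to $x$, which proves (1).

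The element $z^n$ vanishes on $\infty$. Conversely, if $m>n$ and $s_m(a)=0$, then $a^n\in A_{(m-1)n}$, and $(az^m)^n$ is a multiple of $z^n$ in $\widetilde A$. It follows that
$$\cC\setminus\infty=D_+(z^n)=\Spec A.$$
If $R=\Gamma(T,\cO_T)$, then $A_m=\Gamma(T,F_m)$ and $A=\Gamma(Y\setminus x,\cO_Y)$.

\emph{The fibers.} Let $R\to K$ be a geometric point and put $\overline A_m:=A_m\otimes_RK$. The local ring of the fiber at $\infty$ consists of the fractions $az^m/bz^m$ with $m>n$, with $a,b\in\overline A_m$, and with $s_m(b)\neq0$. Such a fraction lies in the maximal ideal if and only if $a\in\overline A_{m-1}$. In that case we have $au_{n+2}\in\overline A_{m+n+1}$ and
\begin{equation}\label{unif}
\frac{az^m}{bz^m}=t\cdot\frac{a\,u_{n+2}\,z^{m+n+1}}{b\,w\,z^{m+n+1}},\qquad\textrm{where}\quad t:=\frac{w\,z^{n+2}}{u_{n+2}\,z^{n+2}}.
\end{equation}
So the maximal ideal is generated by $t$. The local ring has dimension one, hence it is regular, and (2) follows. Finally, every irreducible component of the fiber is a projective curve, so it contains the smooth point $\infty$. This proves (3).
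\end{proof}

\subsection{Punctured surfaces}

\begin{cor}\label{punct}
Let $S=\Spec R$ be a normal integral scheme of dimension two, $s\in S$ a point of codimension two, and $(Y,x)$ a smooth pointed family over $T=S\setminus\{s\}$ which admits an $n$-framing. Then $(Y,x)$ extends to a family $(\pi\colon\cC\to S,\infty)$ as in Proposition \ref{ext}. The scheme $\cC$ is normal, and $\pi$ is smooth outside a finite subset of $\cC_s$.
\end{cor}

\begin{proof}
We have $\Gamma(T,\cO_T)=R$, so Proposition \ref{ext} applies. The scheme $\cC$ is normal along $\infty$, where it is smooth over $S$. It is normal elsewhere, since the ring of functions on the normal integral scheme $Y\setminus x$ is normal. The last assertion follows from (3).
\end{proof}

\section{Families with a single singular fiber}
In this section, we prove Theorem \ref{A}. We start from a smooth pointed family $(f\colon X\to B,x)$ of genus $g$ over a smooth connected projective curve $B$ over $\Fp$, such that
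$$\deg\psi>0.$$
The morphism $B\to M_{g,1}$ is then non-constant, since otherwise $\psi$ would become trivial on a finite cover of $B$. Such families exist in every genus $g\geq2$: we can take the \emph{constant family} $C\times C\to C$ with its diagonal section, for which $\psi=\omega_C$.

By a \emph{cover} of $B$, we mean a finite surjective morphism from a smooth connected curve, possibly inseparable. We keep the same notations after pulling back to a cover.

\subsection{Splitting the bundles}
We use two known results on a vector bundle $F$ over $B$.
\begin{itemize}
\item[(a)] After an iterated Frobenius pull-back, the quotients of the Harder--Narasimhan filtration of $F$ are strongly semistable \cite[Theorem 2.7]{Lan}.
\item[(b)] If $F$ is strongly semistable of degree zero, then it becomes trivial on a cover \cite[Satz 1.9]{LS}.
\end{itemize}
The second one requires the ground field to be $\Fp$. Recall also that strong semistability is preserved by pull-back to a cover.

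\begin{lem}\label{split}
There is an integer $n\geq2g$ such that, after replacing $B$ by a cover, there are an ample line bundle $H$ and integers $e>0$ and $w_1,\dotsc,w_r\leq ne$ with
$$\psi\simeq H^e,\qquad F_n\simeq\bigoplus_{i=1}^rH^{-w_i},\qquad H^1(B,H^a)=0\quad\textrm{for all }a\geq1.$$
\end{lem}

\begin{proof}
Choose a complete flag of subbundles of $F_{2g}$, and an integer $n\geq2g$ such that all its successive quotients have degree at least $-n\deg\psi$. By \eqref{symbol}, the bundle $F_n$ has a complete flag with the same property, and this remains true on every cover. A surjection from $F_n$ to a line bundle induces a non-zero map from one of the successive quotients. Hence, on every cover, all quotient line bundles of $F_n$ have degree at least $-n\deg\psi$.

By (a), we may assume that the Harder--Narasimhan quotients $Q_1,\dotsc,Q_l$ of $F_n$ are strongly semistable. Let $\mu_1>\dotsb>\mu_l$ be their slopes, and choose $e>0$ such that the numbers $a_i:=e\mu_i/\deg\psi$ are integers. On a cover of degree divisible by $e$, we can write $\psi=H^e$, because $\mathrm{Pic}^0$ is divisible. The bundles $Q_i\otimes H^{-a_i}$ are strongly semistable of degree zero, so by (b) we may assume that they are trivial.

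A Frobenius cover multiplies the degree of $H$ by $p$ and does not change the genus of the curve. Thus we may also assume $\deg H>2g(B)-2$, which gives the vanishing. In particular, we have $\mathrm{Ext}^1(Q_j,Q_i)=0$ for $i<j$. The filtration splits, and $F_n$ is a sum of line bundles $H^{-w_i}$. The bound $w_i\leq ne$ follows from the first paragraph.
\end{proof}

For the rest of this section, we fix $n$, $B$, and $H$ as in Lemma \ref{split}. By \eqref{symbol} and the bound on the $w_i$, we have:
\begin{equation}\label{pos}
\textrm{for $j>n$, the bundle $F_{j-1}\otimes\psi^j$ is an iterated extension of positive powers of $H$.}
\end{equation}
Consequently $H^1(B,F_{j-1}\otimes\psi^j)=0$, and the sequence \eqref{symbol} splits on $B$ for every $m>n$.

\subsection{Positive characteristic}
Consider the cone
$$S:=\Spec R,\qquad R:=\bigoplus_{i\geq0}H^0(B,H^i),$$
with vertex $s$. It is a normal affine surface, and $T:=S\setminus\{s\}$ is the $\Gm$-torsor $\Spec_B\bigoplus_{i\in\ZZ}H^i$. Let $(Y,x)$ be the pull-back of $(X,x)$ to $T$.

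\begin{thm}\label{equal}
The family $Y\to T$ extends to a family of curves $\pi\colon\cC\to S$ with normal total space and irreducible fibers, which fails to be smooth at exactly one point. If $X\to B$ is a pull-back of the constant family, then this point is an embedded point of $\cC_s$.
\end{thm}

Since $\Fp$ is perfect, these properties are preserved by any extension of the ground field. Hence the theorem implies Theorem \ref{A}(1).

\begin{proof}
For a vector bundle $G$ on $B$, the sections of its pull-back to $T$ form the graded $R$-module $\bigoplus_iH^0(B,G\otimes H^i)$. In particular, the pull-back of $H^{-a}$ is trivial, with a generator of degree $a$. By Lemma \ref{split} and \eqref{pos}, the family $(Y,x)$ has an $n$-framing in which $\tau$, $v_i$, and $u_j$ are homogeneous of degrees $e$, $w_i$, and $je$. Let $\pi\colon\cC\to S$ be the family given by Corollary \ref{punct}, and let $\Sigma\subset\cC_s$ be the finite set where $\pi$ is not smooth.

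\emph{The set $\Sigma$ is not empty.} Otherwise, $(\cC,\infty)$ defines a morphism $S\to M_{g,1}$ which extends the composition $T\to B\to M_{g,1}$. It is constant on each fiber of $T\to B$, and the closures of these fibers all contain $s$. Thus $B\to M_{g,1}$ is constant, which is a contradiction.

\emph{The set $\Sigma$ has one element.} The modules $A_m=\Gamma(T,F_m)$ are graded, so $\Gm$ acts on $\cC$, compatibly with $\pi$ and $\infty$. The finite set $\Sigma$ is invariant, hence it consists of fixed points of $\cC\setminus\infty=\Spec A$. The part of degree $i$ of $A$ is
$$\bigcup_mH^0\left(X,\cO_X(mx)\otimes f^*H^i\right).$$
The divisor class $D:=x+f^*\psi$ has degree zero on $x$ and positive degree on every other irreducible curve of $X$. An effective divisor of class $mx+if^*H$ has $D$-degree $i\deg H$. So there is no such divisor if $i<0$, and the only one is $mx$ if $i=0$. Therefore $A$ is non-negatively graded and its part of degree zero is the ground field. It follows that $\Spec A$ has a single fixed point.

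\emph{The embedded point.} Assume that $X$ is a pull-back of the constant family. Then $Rf_*\cO_X$ has degree zero, and the filtration of $\cO_X(nx)/\cO_X$ by the order of the pole gives $\deg F_n=-(1+\dotsb+n)\deg\psi$, that is,
\begin{equation}\label{sumw}
w_1+\dotsb+w_r=e(1+2+\dotsb+n).
\end{equation}
Suppose that $\cC_s$ is reduced, hence integral. The uniformizer $t$ of \eqref{unif} is homogeneous of degree $-e$, so the action on $\cC_s$ is non-trivial. Moreover, a homogeneous rational function with a pole of order $j$ at $\infty$ has degree $je$, since its product with $t^j$ is regular and non-zero at a fixed point. Two such functions of the same degree are proportional, since their ratio is invariant. The restrictions of $v_1,\dotsc,v_r$ to $\cC_s\setminus\infty$ are linearly independent, so the $w_i$ are distinct multiples of $e$. There are $n+1-g$ of them and they are at most $ne$. Hence their sum is at most $e(g+(g+1)+\dotsb+n)$, which contradicts \eqref{sumw} because $g\geq2$. Thus $\cC_s$ is not reduced, although it is smooth outside $\Sigma$.
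\end{proof}

\begin{rem}
For $g\geq3$, the moduli space $M_g$ over $\Fp$ contains a complete curve \cite{Oor}. Over a cover of that curve, there is a smooth pointed family, and it satisfies $\deg\psi>0$ by the inequality \eqref{hodge} below. Hence the smooth fibers in Theorem \ref{equal} can be chosen to vary in moduli.
\end{rem}

\subsection{Mixed characteristic}
We now replace the total space of $H^{-1}$ by an arithmetic surface containing $B$. We choose the conormal bundle of $B$ so positive that the family and the splittings lift.

\begin{thm}\label{mixed}
There is a normal complete local domain $R'$ of dimension two and of mixed characteristic $(0,p)$, and a family of curves of genus $g$ over $\Spec R'$, with normal total space and with irreducible and generically reduced geometric fibers, whose only singular fiber is the closed one.
\end{thm}

\begin{proof}
Let $\Theta$ be the pull-back to $B$ of the tangent bundle of $\cM_{g,1}$. Choose an integer $N$ prime to $p$, so large that $L:=H^N$ is very ample and
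\begin{equation}\label{van}
H^1(B,G\otimes L^j)=0\qquad\textrm{for all $j\geq1$ and for $G=\cO_B$, $\Theta$, $\mathcal{E}nd(F_n)$.}
\end{equation}

\emph{The base.} Lift $B$ to a smooth projective curve over the ring of Witt vectors $W(\Fp)$, and blow up the points of a reduced divisor in $|L|$ on the special fiber. The special fiber becomes the sum of $B$ and of the exceptional curves, so that $\cO(-B)|_B\simeq L$. Over a henselian discrete valuation ring, any proper subset of the components of the special fiber of a normal proper flat curve can be contracted \cite[\S 6.7]{BLR}. We contract $B$, and we denote by $R$ the completed local ring of the resulting normal scheme at the image of $B$. By excellence, $R$ is a normal domain of dimension two and of mixed characteristic. By base change, we obtain a regular scheme $\widetilde S$, projective over $\Spec R$, whose closed fiber has support $B$, and such that
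$$U:=\widetilde S\setminus B$$
is the punctured spectrum of $R$. The ideal of the divisor $jB$ in $(j+1)B$ is $L^j$.

\emph{Lifting the family.} Since $\cM_{g,1}$ is smooth over $\ZZ$, the obstruction to extending a lift of $(X,x)$ from $jB$ to $(j+1)B$ lies in $H^1(B,\Theta\otimes L^j)=0$. So we get a formal family. It is polarized by its section, twisted by a large power of $\cO(-B)$. By Grothendieck's algebraization theorem, it comes from a smooth pointed family $(Y,x)$ over $\widetilde S$. From now on, $\psi$ and $F_m$ denote the bundles of this family.

\emph{Lifting the splittings.} Since $B$ is a curve, $H$ extends to a line bundle $\cH$ on $\widetilde S$. By \eqref{van} and the theorem on formal functions, the isomorphisms which we have on $B$ lift to isomorphisms
$$\cH^N\simeq\cO_{\widetilde S}(-B),\qquad\psi\simeq\cH^e,\qquad F_n\simeq\bigoplus_i\cH^{-w_i}.$$
For $a\geq1$, we have $H^1(B,H^a\otimes L^j)=0$ for all $j\geq0$, and thus $H^1(\widetilde S,\cH^a)=0$. As in \eqref{pos}, it follows that the sequence \eqref{symbol} splits on $\widetilde S$ for every $m>n$.

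\emph{The family.} The bundle $\cH^N$ is trivial on $U$ and $N$ is invertible in $R$, so $\cH$ becomes trivial on a connected finite \'etale cover $T\to U$. The pull-back of $(Y,x)$ to $T$ then has an $n$-framing. Let $R'$ be the normalization of $R$ in the function field of $T$. It is a normal complete local domain, finite over $R$, with punctured spectrum $T$. Corollary \ref{punct} gives a family $(\cC,\infty)$ over $\Spec R'$ which is smooth over $T$.

It remains to see that the closed fiber is singular. Let $\widetilde S'$ be the normalization of $\widetilde S$ in the function field of $T$. It is finite over $\widetilde S$, and it maps to $\Spec R'$, contracting the preimage of $B$ to the closed point. If the closed fiber were smooth, we would have two morphisms
$$\widetilde S'\to\widetilde S\to M_{g,1}\qquad\textrm{and}\qquad\widetilde S'\to\Spec R'\to M_{g,1}.$$
They agree on the dense open subset $T$, hence everywhere. Then $B\to M_{g,1}$ would be constant, which is a contradiction.
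\end{proof}

\section{The cohomology of the smooth locus}
In this section, we prove Theorem \ref{B}, and then we treat the genera $0$ and $1$. We work over $\CC$ until Section \ref{low}.

\begin{rem}
The proof of Theorem \ref{equal} cannot be repeated over $\CC$. For the constant family, a splitting of $\sigma_j$ is a section of the $j$-th power of $\cO(x)\otimes f^*\psi$ which does not vanish on the diagonal $x$. It would make this line bundle semi-ample, which is false in characteristic zero by \cite[Theorem 3.0]{Kee}.
\end{rem}

\subsection{The scheme of framings}
Take an irreducible complete subvariety of $M_g$ of dimension $c_g$, and let $B_0$ be the normalization of a component of its preimage in the moduli space of curves with level-$3$ structure. Let $B\to B_0$ be the universal curve. Then $B$ is a normal projective variety of dimension
$$d:=c_g+1.$$
It carries the smooth pointed family $f\colon B\times_{B_0}B\to B$ with its diagonal section, and the morphism $B\to\cM_{g,1}$ is finite. The next lemma is well known.

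\begin{lem}\label{ample}
The line bundle $\psi$ is ample on $B$.
\end{lem}

\begin{proof}
Let $\kappa:=f_*(c_1(\omega_f)^2)$. The class $\kappa+\psi=f_*(c_1(\omega_f(x))^2)$ is the pull-back of an ample class on $\overline M_{g,1}$ by \cite{Cor}, so it is ample. Over a smooth projective curve mapping to $B$, the divisor $\omega_f-(2g-2)x$ has degree zero on the fibers. Its square is non-positive by the Hodge index theorem, which reads
\begin{equation}\label{hodge}
\deg\kappa\leq4g(g-1)\deg\psi.
\end{equation}
Thus $(2g-1)^2\psi=(\kappa+\psi)+(4g(g-1)\psi-\kappa)$ is the sum of an ample class and of a nef class.
\end{proof}

Choose $n\geq2g$ such that $F_{2g}\otimes\psi^n$ is globally generated, and put
$$V:=\bigoplus_{j=n+1}^{2n+1}F_{j-1}\otimes\psi^j.$$
By \eqref{symbol}, the bundle $V$ is an iterated extension of positive powers of $\psi$ and of the bundles $F_{2g}\otimes\psi^j$ with $j>n$. Hence $V$ is ample.

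\begin{dfn}
We denote by $q\colon P\to B$ the $V$-torsor of splittings of the maps $\sigma_{n+1},\dotsc,\sigma_{2n+1}$. The \emph{scheme of framings} $T\to P$ is the torsor under $\Gm\times\mathrm{GL}_r$ which parametrizes a generator of $q^*\psi^{-1}$ and a basis of $q^*F_n$.
\end{dfn}

The scheme $T$ is a normal variety, affine over $B$, and the pull-back of the family to $T$ has a tautological $n$-framing.

\begin{lem}\label{top}
There is a line bundle on $T$ whose $d$-th cohomology group is non-zero.
\end{lem}

\begin{proof}
Let $\omega_B$ be the dualizing sheaf of $B$, so that $H^d(B,\cF)$ is dual to $\Hom(\cF,\omega_B)$ for every coherent sheaf $\cF$. We claim that a sufficiently high power $M$ of $\psi$ satisfies
\begin{equation}\label{fujita}
H^0(B,\omega_B\otimes M)\neq0\qquad\textrm{and}\qquad H^1(B,\omega_B\otimes M\otimes\Sym^iV)=0\quad\textrm{for all }i\geq1.
\end{equation}
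Indeed, let $\rho\colon\PP(V)\to B$ be the bundle of rank-one quotients, on which $\cO(1)$ is ample. The second group equals $H^1(\PP(V),\rho^*\omega_B\otimes\cO(i)\otimes\rho^*M)$. By Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz}, there is an integer $i_0$ such that it vanishes for all $i\geq i_0$ and all nef $M$. The finitely many remaining conditions hold for large $M$ by Serre's theorems.

The sheaf $q_*\cO_P$ is the union of the vector bundles $G_i$ of functions of degree at most $i$ on the fibers. We have $G_0=\cO_B$ and $G_i/G_{i-1}=\Sym^iV^\vee$. In characteristic zero, dualizing gives exact sequences
$$0\to\Sym^iV\to G_i^\vee\to G_{i-1}^\vee\to0.$$
By \eqref{fujita}, the maps $\Hom(G_i\otimes M^{-1},\omega_B)\to\Hom(G_{i-1}\otimes M^{-1},\omega_B)$ are surjective. Dually, the maps
$$H^d(B,G_{i-1}\otimes M^{-1})\to H^d(B,G_i\otimes M^{-1})$$
are injective. Passing to the limit, the non-zero group $H^d(B,M^{-1})$ injects into $H^d(P,q^*M^{-1})$.

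Finally, $T\to P$ is a torsor under a linearly reductive group, so $\cO_P$ is a direct summand of the direct image of $\cO_T$. Hence the pull-back of $M^{-1}$ to $T$ has non-zero $d$-th cohomology.
\end{proof}

\subsection{Equations of the discriminant}

\begin{thm}\label{complex}
There is a family of irreducible and generically reduced curves of genus $g$ over a normal affine complex variety $S$, and a coherent sheaf $\cF$ on $S^\sm$, such that
$$H^{c_g+1}(S^\sm,\cF)\neq0.$$
\end{thm}

\begin{proof}
We apply Proposition \ref{ext} to the scheme of framings $T$. Let $R$ be the normalization of the $\CC$-algebra generated by $R_0$. It is of finite type, and it is contained in the normal ring $\Gamma(T,\cO_T)$. We get a family $(\cC,\infty)$ over $S=\Spec R$. Its pull-back to $T$ is smooth, so the morphism $T\to S$ lands in $S^\sm$. More precisely, by Proposition \ref{ext}(1), it factors through
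$$Z:=S^\sm\times_{\cM_{g,1}}B.$$
The projection $Z\to S^\sm$ is finite, because $B\to\cM_{g,1}$ is finite. The morphism $T\to Z$ is affine, because $T\to B$ is affine and $Z\to B$ is separated. Therefore $T\to S^\sm$ is affine, and the direct image of the line bundle of Lemma \ref{top} is a quasi-coherent sheaf on $S^\sm$ with non-zero $d$-th cohomology. It is the union of its coherent subsheaves, so one of them has the same property.
\end{proof}

\begin{cor}\label{hilb}
For the family of Theorem \ref{complex}, the set $S\setminus S^\sm$ is not locally the zero set of $c_g+1$ functions. Moreover, there is a Hilbert scheme $\Hilb$ of curves of genus $g$ in a projective space such that the boundary of $\Hilb^\sm$, inside the closure of $\Hilb^\sm$, is not locally the zero set of $c_g+1$ functions. In particular, this boundary is not the support of a Cartier divisor.
\end{cor}

\begin{proof}
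Let $j\colon S^\sm\to S$ be the inclusion. If its complement were locally the zero set of $d$ functions, then $S^\sm$ would be, locally on $S$, a union of $d$ affine open sets. We would get
$$H^d(S^\sm,\cF)=\Gamma(S,R^dj_*\cF)=0,$$
in contradiction with Theorem \ref{complex}. An embedding $\cC\subset\PP^N_S$ gives a morphism from $S$ to the closure of $\Hilb^\sm$, and local equations of the boundary would pull back to local equations of $S\setminus S^\sm$.
\end{proof}

\subsection{Genus zero and genus one}\label{low}
Here, $k$ is an algebraically closed field of any characteristic, and the schemes are of finite type over $k$. We use Chevalley's theorem: the target of a finite surjective morphism from an affine scheme is affine.

\begin{pro}\label{small}
For every family of curves $\pi\colon\cC\to S$ of genus $g\in\{0,1\}$, the inclusion $S^\sm\to S$ is affine.
\end{pro}

\begin{proof}
The statement is local on $S$. So we may choose a relatively very ample line bundle, with no higher cohomology on the fibers, whose direct image is free of rank $N+1\geq3$. It embeds $\cC$ into $\PP^N_S$, and each fiber is embedded by a complete linear system. Let $\Hilb^\circ\subset\Hilb(\PP^N)$ be the open subscheme of smooth, connected, and non-degenerate curves of genus $g$ and degree $N+g$. Then $S^\sm$ is the preimage of $\Hilb^\circ$. Since the Hilbert scheme is separated, it is enough to prove that $\Hilb^\circ$ is affine.

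If $g=0$, then $\Hilb^\circ$ is supported on the orbit of the rational normal curve. It receives a finite surjective morphism from $\mathrm{PGL}_{N+1}/\mathrm{PGL}_2$, which is affine since $\mathrm{PGL}_2$ is reductive \cite{Ric}.

If $g=1$, fix an integer $\ell\geq3$ invertible in $k$. Consider the scheme parametrizing a curve $E$ in $\Hilb^\circ$, a point $o\in E$ with $\cO_E((N+1)o)\simeq\cO_E(1)$, and a level-$\ell$ structure on $(E,o)$. It is finite and surjective over $\Hilb^\circ$. It is also a $\mathrm{PGL}_{N+1}$-torsor over the affine modular curve of level $\ell$, so it is affine.
\end{proof}

\begin{cor}\label{sharp}
Let $g\geq0$. The inclusion $S^\sm\to S$ is affine for all families of curves of genus $g$ over $k$ if and only if $g\leq1$.
\end{cor}

\begin{proof}
For $g\leq1$, this is Proposition \ref{small}. For $g\geq2$ in positive characteristic, the punctured cone of Theorem \ref{equal} is not affine. In characteristic zero, the proofs of Lemma \ref{top} and Theorem \ref{complex} apply over $k$ to the constant family over a curve $B$ of genus $g$, with $d=1$ and $\psi=\omega_B$. They give a family over an affine base for which $S^\sm$ is not affine.
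\end{proof}

We end with two cases that our construction leaves open.

\begin{que}
Is there a flat projective family of curves over a normal complex surface with exactly one singular fiber?
\end{que}

\begin{que}
Is the inclusion $S^\sm\to S$ affine for every flat projective family of Cohen--Macaulay curves?
\end{que}

\end{document}
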